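\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\QED}{\mbox{\rule[-.5pt]{4pt}{7.5pt}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The isoperimetric problem for leaky polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\small We study the operator
$-\Delta-\alpha\delta(x-\Gamma)$ in $L^2(\R^2)$, where $\alpha>0$
and $\Gamma$ is a closed polygon of length $L$ with at most $N$
sides. Exner suggested in 2005 that its ground-state energy is
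maximal for the regular polygon. We prove that the regular $N$-gon
is the unique global maximizer as soon as $N+\alpha L$ exceeds an
absolute constant. In particular, for all but finitely many $N$ this
holds at every coupling. For arbitrary $N$ and $\alpha$ we show that
the regular polygon is a strict local maximizer.}
\end{quote}


\section{Introduction}

An isoperimetric inequality for a spectral quantity usually has a
polygonal counterpart, and as a rule the latter is much harder. The
polygonal conjectures of P\'olya and Szeg\H{o} waited half a century
in the case of logarithmic capacity \cite{SZ}. For the Dirichlet
eigenvalue, proofs have appeared only in recent preprints, first for
convex polygons with many sides \cite{CGHL} and then in general
\cite{Li, Wa}.

Here we treat a problem of this type for the leaky-wire Hamiltonian
\begin{equation} \label{formal}
 H_{\alpha,\Gamma}=-\Delta-\alpha\delta(x-\Gamma),\qquad \alpha>0,
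\end{equation}
with $\Gamma$ a planar loop of length $L$. Exner \cite{E1} proved
that the circle locally maximizes its lowest eigenvalue. The global
statement was obtained by Exner, Harrell and Loss \cite{EHL} from a
mean-chord inequality which goes back to L\"uk\H{o} \cite{Lu}, see
also \cite{ACF}. The last section of \cite{E1} asks what happens for
polygons with a limited number of vertices, and names the regular
polygon as the expected answer. To our knowledge this has not been
proved for any $N$, even locally. The closest results concern point
interactions at the vertices of equilateral polygons \cite{E2}, star
graphs with equal edges \cite{EL}, and triangles with an attractive
Robin condition \cite{KLV}.

The argument which works for the circle is not available here. It
depends on the ground state being constant along the optimal curve.
On a regular polygon the ground state is not explicit, and for large
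$\alpha$ it concentrates at the corners, cf.\ \cite{BKP}. The side
lengths then affect the eigenvalue only through exponentially small
terms. A proof valid for all couplings must therefore be based on a
comparison which is exact for the regular polygon.

We obtain one by cutting the ground state of the regular polygon
along its symmetry axes, removing or inserting strips and sectors,
and fitting the pieces to the competing polygon. This is in the
spirit of Dubinin's dissymmetrization \cite{Du}. Inside the polygon
we combine it with the inner parallel curves of Payne and Weinberger
\cite{PW}, used for the Robin problem in \cite{AFK}. Conservation of
the stress tensor shows that a removal always saves more energy than
an equal insertion costs. (Stress identities are used in \cite{CC}
to compare Robin eigenvalues of different regular polygons.) The key
observation is that this surplus pays for the distortion which
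arises when sides of the parallel polygons disappear.

The results are stated in the next section. In Sec.~\ref{bs} we draw
some consequences of the Birman-Schwinger principle, and in
Sec.~\ref{trans} we derive the basic energy inequality. Polygons
with many sides are treated in Secs.~\ref{ground} and \ref{many},
and a fixed number of sides in Sec.~\ref{fixed}. We conclude with a
mean-chord inequality and a description of what remains open.


\section{Formulation and the main results} \label{main}

By an \emph{$N$-gon}, $N\ge3$, we mean a closed curve
$\Gamma:\R/L\mathbb{Z}\to\R^2$, parametrized by arc length, which
consists of at most $N$ segments. It may be non-convex and may cross
or overlap itself. The operator (\ref{formal}) is defined by the
closed form
$$
 \|\nabla\psi\|^2-\alpha\int_0^L|\psi(\Gamma(s))|^2\,\D s,
 \qquad \psi\in W^{1,2}(\R^2).
$$
Its spectrum begins with a simple negative eigenvalue
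$\epsilon_1(\alpha,\Gamma)$, see \cite{BEKS, E1}. We write
$\tilde\Gamma$ for the regular $N$-gon of length $L$.

\begin{theorem} \label{global}
There is an absolute constant $A$ with the following property. If
$N+\alpha L\ge A$, then
$$
 \epsilon_1(\alpha,\Gamma)<\epsilon_1(\alpha,\tilde\Gamma)
$$
for every $N$-gon $\Gamma$ of length $L$ not congruent to
$\tilde\Gamma$. In particular, for $N\ge A$ this holds for all
$\alpha>0$ and $L>0$.
\end{theorem}

\begin{theorem} \label{local}
For any $N\ge3$, $\alpha>0$ and $L>0$ the same inequality holds for
all non-regular $N$-gons of length $L$ whose vertices are
sufficiently close to those of $\tilde\Gamma$.
\end{theorem}

\noindent The proof uses compactness and gives no numerical value of
$A$.

Let us fix the notation. Put $\vartheta=\pi/N$ and
$t=\tan\vartheta$. By scaling we may assume that $L=2Nt$, so that
$\tilde\Gamma$ has unit inradius. We centre it at the origin, with
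one side equal to $[-t,t]\times\{1\}$. Let $\VV$ be its vertex set,
$V=(t,1)$, and $W=\{(x,y):0<x<ty\}$. We write
$\epsilon_1(\alpha,\tilde\Gamma)=-\kappa^2$ and denote by $u$ the
positive ground state. It has the symmetries of $\tilde\Gamma$, so
it satisfies the Neumann condition on $\partial W$. We set
\begin{gather*}
 \lambda=\max\{1,\kappa\},\qquad m=\frac{\alpha}{\lambda}\,u(V),
 \qquad g(y)=u(ty,y),\\
 \omega(y)=\int_0^{ty}u_x(x,y)^2\,\D x,\qquad
 \EE[v]=|\nabla v|^2+\kappa^2v^2,\\
 q_\Gamma[v]=\int_{\R^2}\EE[v]-\alpha\int_0^Lv(\Gamma(s))^2\,\D s .
\end{gather*}
The letters $c,C$ denote positive constants. They are absolute
unless stated otherwise.


\section{Birman-Schwinger estimates} \label{bs}

Let $\RR_\Gamma$ be the operator in $L^2(0,L)$ with the kernel
$\frac{\alpha}{2\pi}K_0(\kappa|\Gamma(s)-\Gamma(s')|)$. By the
Birman-Schwinger principle \cite{BEKS}, the three conditions
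$$
 \epsilon_1(\alpha,\Gamma)\ge-\kappa^2,\qquad q_\Gamma\ge0,\qquad
 \|\RR_\Gamma\|\le1
$$
are equivalent. Moreover, $\|\RR_{\tilde\Gamma}\|=1$ and
\begin{equation} \label{layer}
 u(z)=\frac{\alpha}{2\pi}\int_{\tilde\Gamma}
 K_0(\kappa|z-z'|)\,u(z')\,\D s(z').
\end{equation}
A convex non-regular $N$-gon of length $L$ which satisfies the three
conditions will be called a \emph{rival}. A doubly covered segment
counts as convex.

\emph{It is enough to show that there are no rivals.} Indeed, by
Sallee's theorem \cite{Sa} every loop $\Gamma$ admits a convex loop
$\Gamma'$ of the same length with
$|\Gamma'(s)-\Gamma'(s')|\ge|\Gamma(s)-\Gamma(s')|$ for all $s,s'$.
Straight arcs necessarily stay straight, so $\Gamma'$ is an $N$-gon
if $\Gamma$ is. Since $K_0$ decreases and the principal
eigenfunction is positive, $\|\RR_{\Gamma'}\|<\|\RR_\Gamma\|$ unless
the two loops are congruent.

We collect some elementary properties of $u$. A convex curve has
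length at most $2\pi r$ in a disc of radius $r$. The Schur test and
the constant trial function therefore give
\begin{equation} \label{ak}
 c\kappa\le\alpha\le C\lambda .
\end{equation}
Write $\delta_{\tilde\Gamma}=n_1^2\delta_{\tilde\Gamma}+
n_2^2\delta_{\tilde\Gamma}$, with $n$ the unit normal, and integrate
the two terms in $x$ and $y$, respectively. This gives
$\alpha\delta_{\tilde\Gamma}=\mathrm{div}\,\mathbf b$ with
$|\mathbf b|\le3\alpha$. Hence $u$ solves
$\mathrm{div}(\nabla u+\mathbf bu)-\mathbf b\cdot\nabla u=\kappa^2u$.
By \cite[Thms.~8.20, 8.24]{GT} it obeys uniform H\"older and Harnack
estimates on the scale $1/\lambda$; in particular,
\begin{equation} \label{harnack}
 u(z)\le C\e^{C\lambda|z-z'|}u(z').
\end{equation}
By (\ref{layer}), $u$ is a single layer potential with a H\"older
density. Thus $\nabla u$ has continuous one-sided limits on the open
sides, is at most logarithmically singular at the vertices, and
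decays exponentially.

Suppose that $\kappa\ge1$ and $u\le B\e^{-\mu\,\dist(\cdot,\VV)}$ on
$\tilde\Gamma$. Let $u_\Sigma$ be the contribution of a part
$\Sigma\subset\tilde\Gamma$ to (\ref{layer}), and let
$\varrho=\dist(z,\Sigma)$. From
$K_0(r)\le K_1(r)\le C(1+r^{-1})\e^{-r}$ we get
\begin{equation} \label{decay}
 \kappa u_\Sigma(z)+|\nabla u_\Sigma(z)|\le C\kappa B
 \Big(1+\ln_+\frac1{\kappa\varrho}\Big)
 \e^{-\mu\,\dist(z,\VV)-\nu\varrho}
\end{equation}
for $\mu,\nu\ge0$, provided $(\mu+\nu)/\kappa$ is bounded by a number
less than one, on which $C$ depends.

The next lemma is a quantitative form of the fact that bending
produces binding \cite{EI}.

\begin{lemma} \label{turn}
If $\kappa$ is large enough, then $\kappa>\frac12\alpha$, and
$k:=(\kappa^2-\frac14\alpha^2)^{1/2}$ satisfies
$k\ge c\max\{1,\kappa t^2\}$. If the tangent of a rival turns by
$\Theta$ on a closed arc of length $\ell$, then
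\begin{equation} \label{turning}
 \min\{\Theta,1\}^2\le Ck\max\{\ell,1/\kappa\}.
\end{equation}
If $N$ is also large, then $k\le C(1+\kappa t)$.
\end{lemma}
{\sl Proof:} Let $\Gamma$ be a rival or $\tilde\Gamma$, with tangent
angle $\beta$. Consider an arc of length $\ell\in[1/\kappa,2]$ which
turns by at least $\Theta\in(0,1]$. Cover it by $n\le2\kappa\ell$
consecutive closed arcs of length $1/\kappa$, with turning angles
$\Theta_j$. Let $s<s'$ lie on opposite sides of the $j$th arc, at
distances between $1/\kappa$ and $2/\kappa$ from it, and let $r$ be
their chord. An arc of a convex loop shorter than $L/4$ turns by
less than $\frac32\pi$, so
$$
 (s'-s)^2-r^2=\int_s^{s'}\!\!\int_s^{s'}
 \big[1-\cos(\beta(\sigma)-\beta(\sigma'))\big]\D\sigma\,\D\sigma'
 \ge\frac{c}{\kappa^2}\min\{\Theta_j,1\}^2 .
$$
Thus $K_0(\kappa r)\ge K_0(\kappa(s'-s))+c\min\{\Theta_j,1\}^2$. For
all other pairs we just bound the chord by the arc.

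Let $f$ equal one within the distance $3/\kappa$ of the given arc,
and decrease from there with slope $1/R$ until it vanishes. Since
$\int_\R K_0(|s|)\,\D s=\pi$ and
$\sum_j\min\{\Theta_j,1\}^2\ge\Theta^2/n$, we obtain
$$
 \frac{2\kappa}{\alpha}\|f\|^2\ge
 \frac{2\kappa}{\alpha}(f,\RR_\Gamma f)\ge
 (1-C\e^{-\kappa})\|f\|^2-\frac{\|f'\|^2}{2\kappa^2}
 +\frac{c\,\Theta^2}{\kappa^2\ell}.
$$
For $R\ge\ell$ we have $\|f'\|^2\le2/R$ and $\|f\|^2\le CR$. Taking
for $R$ a large multiple of $\ell/\Theta^2$ gives
$$
 \tau:=\frac{2\kappa}{\alpha}-1\ge
 \frac{c\,\Theta^4}{\kappa^2\ell^2}-C\e^{-\kappa}.
$$
On $\tilde\Gamma$ we can take $\ell=2$ and $\Theta=1$. Hence
$\tau\ge c\kappa^{-2}$, and the exponential term can be absorbed in
general. By (\ref{ak}), $k^2$ is comparable with $\kappa^2\tau$. This
proves $k\ge c$ and (\ref{turning}), which is trivial for $\ell>2$.
Applying it to one vertex of $\tilde\Gamma$ we get
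$k\ge c\kappa t^2$.

An arc of $\tilde\Gamma$ of length $s\le L/2$ turns by at most
$s+2t$. Its chord thus satisfies $r\ge s-\frac18s(s+2t)^2$, and also
$r\ge s/3$ for large $N$. Hence
$K_0(\kappa r)\le K_0(\kappa s)+\kappa s(s+2t)^2K_1(\kappa s/3)$, and
the Schur test yields $\tau\le C(\kappa^{-2}+t^2)$. \QED


\section{Transplantation of the ground state} \label{trans}

Let $\Gamma$ be an $N$-gon of length $L$ bounding a convex domain
$P$. Adding vertices with zero exterior angle, we may suppose that
it has exactly $N$ sides. Their midpoints divide $\Gamma$ into $2N$
\emph{half-sides}. Let $a_i$ be the length of the $i$th half-side and
$2\theta_i$ the exterior angle at its vertex. The deviations from
the regular polygon,
\begin{equation} \label{dev}
 x_i=t-a_i,\quad \delta_i=\theta_i-\vartheta,\qquad\text{satisfy}
 \quad \sum_ix_i=\sum_i\delta_i=0 .
\end{equation}
Summing the edge vectors we see that, after a Euclidean motion,
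\begin{equation} \label{lip}
 \text{corresponding vertices of $\Gamma,\tilde\Gamma$ are within }
 C\sum_i(|x_i|+|\delta_i|).
\end{equation}

\subsection*{The exterior}

Put $U(x,y)=u(\max\{x,0\},y)$. Further, put
$Z(\rho,\phi)=u(V+\rho(\sin\phi,\cos\phi))$ for
$0\le\phi\le\vartheta$, and $Z(\rho,\phi)=Z(\rho,\vartheta)$ for
$\phi>\vartheta$.

The exterior of $P$ consists of the half-strips erected on the
half-sides and of the adjacent sectors with openings $\theta_i$. On a
half-strip we define $v=U(t-\xi,1+h)$, where $h$ is the height and
$\xi$ is measured along the side from the vertex. On a sector we
take $v=Z$, with $\phi$ measured from the half-strip. The resulting
function is continuous.

The equation $\Delta u=\kappa^2u$ and the Neumann condition imply
\begin{equation} \label{polar}
 \partial_\phi\big[\rho(Z_\rho^2-\rho^{-2}Z_\phi^2+\kappa^2Z^2)\big]
 =\partial_\rho\big[2\rho Z_\rho Z_\phi\big].
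\end{equation}
The integral $J$ of the left bracket over $\rho>0$ is therefore
independent of $\phi$. Consequently the integral $E(\theta)$ of
$\EE[Z]$ over a sector of opening $\theta$ equals
\begin{equation} \label{sector}
 E(\theta)=E(\vartheta)+J(\theta-\vartheta)
 -2\int_\theta^\vartheta\!\!\int_0^\infty Z_\phi^2\,
 \frac{\D\rho}{\rho}\,\D\phi ,
\end{equation}
where the last term vanishes for $\theta\ge\vartheta$. A small
correction does better.

\begin{lemma} \label{angle}
We have $Z_{\phi\phi}\ge cm$ for $1\le\lambda\rho\le2$ and
$0<\phi<\vartheta$. For any $\theta\in[0,\frac12\pi]$ one can modify
$Z$, keeping its values at $\phi=0$, so that its energy in the sector
of opening $\theta$ is at most
$$
 E(\vartheta)+J(\theta-\vartheta)-ctm^2(\theta-\vartheta)^2 .
$$
\end{lemma}
{\sl Proof:} Write the kernel in (\ref{layer}) as $F(\zeta)$, where
$F(\zeta)=K_0(\kappa\sqrt\zeta)$ and
$$
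 \zeta=\rho^2+|V-z'|^2+2\rho\,(\sin\phi,\cos\phi)\cdot(V-z').
$$
Convexity of $\tilde\Gamma$ gives $\zeta_{\phi\phi}\le0$. Both terms
of $\partial_\phi^2F=F''\zeta_\phi^2+F'\zeta_{\phi\phi}$ are thus
non-negative. If $\frac12\le\lambda|V-z'|\le1$, then
$F''\ge c\lambda^4$, $-F'\ge c\lambda^2$ and
$\zeta_\phi^2+\zeta_{\phi\phi}^2\ge\lambda^{-4}$, so
$\partial_\phi^2F\ge c$. With (\ref{harnack}) this proves the first
claim.

For $\theta\le\frac12\vartheta$ the second claim now follows from
(\ref{sector}) without any modification. Otherwise fix a non-zero
$b\in C_0^\infty(1,2)$, $b\ge0$. The function $\phi\,b(\lambda\rho)$
has energy at most $C\theta$ in the sector. By Green's formula its
energy product with $Z$ is
$$
 \theta\int Z_\phi(\rho,\theta)\,b(\lambda\rho)\frac{\D\rho}{\rho}
 \qquad\text{or}\qquad
 \frac{\theta^2-\vartheta^2}{2}\int Z_{\phi\phi}(\rho,\vartheta-)\,
 b(\lambda\rho)\frac{\D\rho}{\rho}
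$$
for $\theta\le\vartheta$ or $\theta>\vartheta$, respectively. Either
number has modulus at least $cm\theta|\theta-\vartheta|$. Adding the
optimal multiple of $\phi\,b(\lambda\rho)$ to $Z$ thus lowers the
energy by at least $cm^2\theta(\theta-\vartheta)^2$. \QED
\vspace{.5em}

Until Sec.~\ref{fixed} we use the modified function. It is the same
in the two sectors at a vertex, so $v$ stays continuous.

\subsection*{The interior}

Let $P_y$ be the set of points of $\bar P$ at distance at least
$1-y$ from $\Gamma$. It is a polygon for $y_*<y\le1$, where $1-y_*$
is the inradius of $P$. As $y$ decreases, a vertex with exterior
angle $2\theta$ shortens both adjacent sides at the rate
$\tan\theta$. When a side disappears, its vertices merge and their
exterior angles add up. The perimeter $L(y)$ of $P_y$ thus satisfies
$L'(y)=2\sum\tan\theta\ge2Nt$ by convexity of the tangent, whence
\begin{equation} \label{perim}
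 L(y)\le2Nty .
\end{equation}
We put $L(y)=0$ for $y<y_*$. If $y_*=0$, then all the angles are equal
and all the sides disappear simultaneously. Hence $y_*>0$ unless $P$
is regular.

We shall need a little more freedom. Suppose that to the $j$th side
of $P$ we assign a segment $I_j(y)$ contained in the corresponding
side of $P_y$. We require that $I_j(1)$ is the whole side and that,
as $y$ decreases, its two ends recede at piecewise constant rates
$t_i(y),t_{i'}(y)\ge0$ until it disappears. Here $i,i'$ label the two
halves. Let $a_i(y)=a_{i'}(y)$ be the half-length of $I_j(y)$, equal
to zero after the disappearance. Put
$$
 x_i(y)=ty-a_i(y),\qquad D(y)=\sum_ix_i(y)\qquad(0\le y\le1),
$$
and $x_i(y)=x_i$ for $y>1$. On $I_j(y)$ we define
$$
 v=U(ty-\xi,y),
$$
where $\xi$ is the distance to the nearer end. This agrees with the
exterior function on $\Gamma$, and it equals $g(y)$ at both ends of
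every segment.

The stress components $T=U_y^2-U_x^2+\kappa^2U^2$ and $S=2U_xU_y$
satisfy $T_x=S_y$ for $x<ty$, $y\ne1$. On $\{x\le ty,\ 0\le y\le1\}$
there is therefore a function $\Psi$ with $\Psi_x=S$, $\Psi_y=T$ and
$\Psi(0,0)=0$. Since $u_x=tu_y$ on the line $x=ty$,
$$
 \Psi(ty,y)=\Pi(y):=\int_0^yp(y')\,\D y',\qquad
 p(y):=\EE[u](ty,y).
$$

\begin{proposition} \label{basic}
Let $0\le y_0<1$. Let $q(y_0)$ denote $q_\Gamma[v]$ with $\EE[v]$
integrated only over the exterior of $P$ and the segments $I_j(y)$,
$y>y_0$. Then
$$
 q(y_0)\le-\int_{y_0}^1pD\,\D y-2G-ctm^2\sum_i\delta_i^2+X+Y,
$$
where
\begin{gather*}
 G=\sum_i\int_{y_0}^\infty\!\!\int_0^{x_i(y)_+}u_x^2\,\D x\,\D y,
 \qquad
 X=\sum_i\int_{\{y_0<y<1:\,a_i(y)>0\}}\!\!(t_i-t)^2\omega\,\D y,\\
 Y=\sum_i\int_0^{x_i(y_0)}\Psi(x,y_0)\,\D x-\Pi(y_0)D(y_0).
\end{gather*}
\end{proposition}
{\sl Proof:} Put $\sigma_i=t_i-t$. On the $i$th half-segment the
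gradient of $v$ has the components $U_x$ and $U_y-\sigma_iU_x$, so
$$
 \EE[v]=T-\sigma_iS+(2+\sigma_i^2)U_x^2 .
$$
This has to be integrated over $x_i(y)<x<ty$. The two halves of a
segment have the same $x_i(y)$, and
$x_i'=-\frac12(\sigma_i+\sigma_{i'})$. In the sum over $i$ we may
therefore replace $-\sigma_iS$ by $x_i'S$.

With $\Phi(x,y)=\int_x^{ty}\Psi(x',y)\,\D x'$, differentiation gives
$$
 \int_{x_i(y)}^{ty}(T+x_i'S)\,\D x
 =\frac{\D}{\D y}\Big[\Phi(x_i(y),y)-a_i(y)\Pi(y)\Big]+p(y)a_i(y).
$$
This holds trivially also after the segment has disappeared.

Next, the jump condition $U_y(x,1-)-U_y(x,1+)=\alpha U(x,1)$ shows
that
\begin{equation} \label{const}
 \Psi(x,1)+\int_1^\infty T(x,y)\,\D y-\alpha U(x,1)^2
\end{equation}
has zero derivative for $x<t$; call its value $J_1$. The term
$\Phi(x_i,1)$, the energy of the half-strip and the interaction term
of the half-side thus add up to
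$J_1a_i+2\int_{x_i}^t\int_1^\infty U_x^2\,\D y\,\D x$.

Now sum over $i$ and use Lemma~\ref{angle}. Subtract the same
expression for the regular polygon, for which $v=u$ and
$q(y_0)\le q_{\tilde\Gamma}[u]=0$. The terms containing $J$, $J_1$ and
$\Pi(1)$ cancel by (\ref{dev}). The integrals of $2U_x^2$ leave $-2G$,
those of $\sigma_i^2U_x^2$ are bounded by $X$, and the boundary terms
at $y_0$ give $Y$. \QED


\section{The ground state for many sides} \label{ground}

Suppose that Theorem~\ref{global} is false. Then there is a sequence
of rivals along which $N+\alpha\to\infty$. Passing to a subsequence
and using (\ref{ak}), we may assume that one of the following holds:
\begin{itemize}
\item[(i)] $N\to\infty$ and $\kappa$ has a finite limit, possibly zero;
\item[(ii)] $N\to\infty$ and $\kappa\to\infty$;
\item[(iii)] $N$ is fixed and $\kappa\to\infty$.
\end{itemize}
From now on all statements refer to sufficiently late terms of the
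sequence. In case (i) the constants may depend on $\lim\kappa$.

\begin{lemma} \label{weak}
In case (i) we have $\int_0^1\omega\,\D y=o(tm^2)$. The second
derivatives of $u$ are bounded by $Cm$ for $|z|\le\frac12$, and
$|u_x|\ge cmx$ for $0<x<t$, $2<y<3$. Suitably translated, the rivals
converge to the unit circle.
\end{lemma}
{\sl Proof:} By (\ref{harnack}) and H\"older continuity,
$u/u(V)\to1$ uniformly on $\tilde\Gamma$. Differentiating
(\ref{layer}), we see that $\nabla u/m$ converges to a radial field,
locally uniformly with all derivatives off the unit circle. For
$r=|z|>1$ its radial component is a negative multiple of
$K_1(r\lim\kappa)$, or of $1/r$ if $\kappa\to0$. Since $u_x(0,y)=0$,
this gives both pointwise claims.

Moreover, $|\nabla u|\le Cm(1+|\ln\dist(z,\tilde\Gamma)|)$, so the
convergence holds also in $L^2_{\mathrm{loc}}$. In $W$ the $x$-direction
differs from the angular one by at most $\vartheta$. Hence
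$2N\int_0^1\omega\,\D y=o(m^2)$.

For a rival, the constant trial function and the Schur test give
$$
 \frac1L\iint K_0(\kappa|\Gamma(s)-\Gamma(s')|)\,\D s\,\D s'
 \le\frac{2\pi}{\alpha}\le
 \sup_s\int K_0(\kappa|\tilde\Gamma(s)-\tilde\Gamma(s')|)\,\D s' .
$$
Add $L\ln\kappa$ to both sides. The function $K_0(\kappa r)+\ln\kappa$
has a limit $F(r)$, which is convex and strictly decreasing as a
function of $r^2$. Any limit of the translated rivals is a convex
loop of length $2\pi$. By Fatou's lemma its energy
$\iint F(|\Gamma(s)-\Gamma(s')|)$ does not exceed that of the unit
circle. But for such $F$ the circle is the unique minimizer among
unit-speed loops of length $2\pi$ \cite[Thm.~1.2]{ACF}. \QED
\vspace{.5em}

In case (ii) Lemma~\ref{turn} gives $k/\kappa\to0$, so that
$\alpha/\kappa\to2$. We use the transverse average
$$
 w(x)=\int_\R u(x,y)\,\e^{-\alpha|y-1|/2}\,\D y,\qquad |x|\le t .
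$$

\begin{lemma} \label{strong}
In case (ii) we have $\frac12k^2w\le w''\le k^2w$ and
$\kappa w(t)\ge cm$. Moreover,
$u\le Cm\,\e^{-k\,\dist(\cdot,\VV)/2}$ on $\tilde\Gamma$, and
$\int_0^1\omega\,\D y=o(tm^2)$.
\end{lemma}
{\sl Proof:} By (\ref{harnack}), $u(x,1)\le C\kappa w(x)$. Integrate
the eigenvalue equation against the weight. The contribution of the
upper side cancels, and we get $w''=k^2w-r$. Here $r\ge0$ comes from
the second intersection of the vertical line with $\tilde\Gamma$. By
symmetry and (\ref{harnack}),
$r\le C\kappa^2\e^{C\kappa t-\alpha}w=o(k^2)w$. Since $w$ is even, it
follows that
\begin{equation} \label{wbounds}
 \e^{-k(t-x)}\le\frac{w(x)}{w(t)}\le2\e^{-k(t-x)/2},
 \qquad 0\le x\le t .
\end{equation}
The maximum of $u$ is attained on $\tilde\Gamma$, so
$\max u\le C\kappa w(t)$. Splitting the integral $w(t)$ at
$|y-1|=R/\kappa$ gives
$\kappa w(t)\le C\e^{CR}u(V)+C\e^{-R/2}\max u$. For a large fixed $R$
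we conclude that $\kappa w(t)\le Cm$. The pointwise bound follows.

For the last claim we use $q_{\tilde\Gamma}[u]=0$, restricted by
symmetry to $W$. Estimate $u_y^2+\kappa^2u^2\ge\pm\kappa(u^2)_y$,
with the upper sign for $y<1$ and the lower one for $y>1$. Since
$\alpha<2\kappa$, this gives
$$
 \int_Wu_x^2\le\kappa t\Big(\int_0^1g^2\,\D y
 -\int_1^\infty g^2\,\D y\Big).
$$
The functions $u(V+z/\kappa)/u(V)$ are bounded and equicontinuous. By
(\ref{layer}), any limit of them satisfies
$$
 u_\infty(z)=\frac1\pi\int_\R K_0(|z-(s,0)|)\,u_\infty(s,0)\,\D s .
$$
The Fourier transform of $\pi^{-1}K_0(|s|)$ equals one only at the
origin, so the bounded function $u_\infty(\cdot,0)$ is constant.
Therefore $g(1+s/\kappa)/u(V)\to\e^{-|s|}$, with a square integrable
majorant supplied by (\ref{decay}). The difference of the two
integrals is thus $o(m^2/\kappa)$. \QED


\section{Proof of Theorem~\ref{global} for many sides} \label{many}

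We now exclude cases (i) and (ii). In both of them
$\max_i\theta_i\to0$, by Lemma~\ref{weak} and (\ref{turning})
respectively. In particular, the rival bounds a domain $P$, and
$y_*>0$.

For a fixed $M\ge1$ let $y_1=y_1(M)$ be the infimum of those $y>y_*$
for which all the vertices of $P_y$ have $\tan\theta\le M$. We first
show that, in a range of $y>y_1$ where the $I_j(y)$ are the whole
sides of $P_y$,
\begin{equation} \label{absorb}
 \text{the contribution to $X$ is at most }\;
 G+o(tm^2)\sum_i\delta_i^2 .
\end{equation}
At a vertex of $P_y$ which has not merged with another one,
$|t_i-t|\le2|\delta_i|$. By Lemmas~\ref{weak} and \ref{strong} such
vertices account for the second term.

A vertex formed from $n\ge2$ original ones contributes
$2(\tan\theta-t)^2\omega(y)$. It has absorbed $2(n-1)$ half-sides.
Each of them has $x_i(y)=ty$ and so contributes $\omega(y)$ to the
integrand of $G$. It thus suffices that $(\tan\theta-t)^2\le n-1$.
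This is clear if $\theta\le\pi/4$. Otherwise
$n\ge\pi/(4\max_i\theta_i)\ge M^2+1$, which proves (\ref{absorb}).

In case (ii) we also have
\begin{equation} \label{depth}
 d:=1-y_1(1)\ge c/k\ge c\min\{1,N/\kappa\}.
\end{equation}
Indeed, $P_{1-d}$ either has an exterior angle larger than $\pi/2$,
or it is a segment or a point. In each case some closed arc of
$\Gamma$ with turning angle at least one consists of sides which have
disappeared. Since $L'(y)\le8$ for $y>1-d$, this arc has length at
most $8d$, and (\ref{depth}) follows from Lemma~\ref{turn}.

It remains to define $v$ in the innermost part of $P$. Let $\Lambda$
be a large constant, to be chosen in Step~2. Passing to a further
subsequence, we split case (ii) according to whether
$\kappa y_*\le\Lambda\ln N$ or not.

\medskip\noindent
\emph{Step 1: case (i), and case (ii) with
$\kappa y_*\le\Lambda\ln N$.} Let $M\ge8$. If $y_1>y_*$, then
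$P_{y_1}$ has a vertex with $\tan\theta>M$, and by (\ref{perim}) its
diameter is at most $4y_1$. Hence its inradius satisfies
$y_1-y_*\le4y_1/M$. Put $y_2=(1+4/M)y_1$, so that
$$
 y_2\le3y_*,\qquad y_2-y_*\le16y_*/M .
$$
In case (i) we take $M=8$; then $y_2\to0$. In case (ii),
$y_*\le1-c$, by (\ref{depth}) if $\kappa\le N$ and by assumption if
$\kappa>N$. Thus $y_2\le1-c$ for large $M$.

For $y\ge y_2$ let $I_j(y)$ be the whole side. For $y<y_2$ let both of
its ends recede at the rate $M$. Since $a_i(y_2)\le2y_2\le3y_1$, all
the segments disappear above the level $y_1$, and until then they
stay within the sides. On the rest of $\partial P_y$, $y\ge y_*$, we
put $v=g(y)$. This defines a continuous $v\in W^{1,2}(\R^2)$.

Where $v=g(y)$, the energy density is
$g'^2+\kappa^2g^2=p+t^2|\nabla u(ty,y)|^2$. We apply
Proposition~\ref{basic} with $y_0=0$, so that $Y=0$, and add this
contribution. The terms containing $p$ combine to
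$-\int_0^1p\,(2Nty-L(y))\,\D y$. Below $y_2$ the $i$th half-segment
survives on an interval of length $a_i(y_2)/M$, so this range
contributes at most $ML(y_2)\sup\omega$ to $X$. Using
(\ref{perim}), (\ref{absorb}) and $q_\Gamma[v]\ge0$, we obtain
\begin{equation} \label{step1}
 \kappa^2\!\int_0^{y_*}\!g^2y\,\D y+G+tm^2\sum_i\delta_i^2\le
 CMy_*\sup\omega+Ct^2y_*^2\sup|\nabla u|^2 .
\end{equation}
The suprema are taken over the part of $W$ with $y_*\le y\le y_2$.

In case (i) Lemma~\ref{weak} gives $|\nabla u|\le Cmy$ and
$|u_x|\le Cmx$ there. The right-hand side is thus at most
$Ct^2m^2y_*^4$. The same lemma gives $G\ge cm^2\sum_i(x_i)_+^3$. By
H\"older's inequality and (\ref{dev}), the left-hand side is at least
$$
 ct^2m^2\Big[\Big(\sum_i|x_i|\Big)^3+\Big(\sum_i|\delta_i|\Big)^2\Big]
 \ge ct^2m^2y_*^3,
$$
where the last step follows from (\ref{lip}). This is impossible,
because $y_*>0$ tends to zero.

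In case (ii) the region in question is at distance at least $c$ from
$\tilde\Gamma$, so $|\nabla u|\le C\kappa u$ there by (\ref{layer}).
By (\ref{harnack}),
$$
 u^2\le Cg(y_*)^2\,\e^{C\kappa y_*(1/M+t)}\le CN^{1/2}g(y_*)^2,
$$
if $M$ is chosen as a large multiple of $\Lambda$. The right-hand
side of (\ref{step1}) is then at most
$CMN^{-1/2}\kappa^2y_*^2g(y_*)^2$. Again by (\ref{harnack}), the first
term on the left is at least
$$
 c\kappa^2g(y_*)^2y_*\min\{y_*,1/\kappa\}\ge
 \frac{c\,\kappa^2y_*^2\,g(y_*)^2}{\Lambda\ln N}.
$$
For large $N$ this is a contradiction, whatever the value of
$\Lambda$.

\medskip\noindent
\emph{Step 2: case (ii) with $\kappa y_*>\Lambda\ln N$.} We take
$M=1$, so that $y_1=1-d$. By (\ref{depth}),
\begin{equation} \label{deep}
 \kappa d\ge c\Lambda\ln N .
\end{equation}
Let $I_j(y)$ be the whole sides for $y>y_1$. Inside $P$ we multiply
$v$ by $\chi=\min\{1,\kappa(y-y_1)_+\}$. Then $q_\Gamma[\chi v]$ exceeds
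$q(y_1)$ by at most twice the energy of $v$ in the layer
$y_1<y<y_1+1/\kappa$. In this layer $\EE[v]\le3\EE[U]$.

Lemma~\ref{strong} and (\ref{decay}) give
$$
 \EE[u]\le C\kappa^2m^2\e^{-\kappa(1-y)-k(t-x)}\qquad
 \text{in }W\cap\{y\le1-1/\kappa\}.
$$
The parts of the segments on which $ty-\xi<0$ have total length at
most $2Nt$, and $t\e^{-kt}\le1/k$. Hence the energy in the layer is
at most $CN(\kappa/k)m^2\e^{-\kappa d}$.

The same bound holds for $Y$ at $y_0=y_1$. Indeed, $D(y_1)\ge0$ by
(\ref{perim}). The terms with $x_i(y_1)<0$ are non-positive, since
$\Psi\ge0$ for $x\le0$. For $x>0$ we use
$|\Psi(x,y_1)|\le\Pi(x/t)+\int_{x/t}^{y_1}\EE[u]\,\D y$. As
$\kappa/k\le CN^2$, Proposition~\ref{basic} and (\ref{absorb}) yield
\begin{equation} \label{step2}
 G+tm^2\sum_i\delta_i^2\le CN^3m^2\e^{-\kappa d}.
\end{equation}

We have $y_1\ge\max\{1/\kappa,1-d\}\ge1/(2\kappa d)$. For large
$\Lambda$, (\ref{deep}) and (\ref{step2}) therefore imply
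$\tan\theta_i\le t(1+\frac12y_1)$ for all $i$. Consider the side which
disappears first. It does so at a level $\ge y_1$, and until then its
ends recede at their initial rates. For $y\ge y_1$ it thus satisfies
$$
 x_i(y)\ge\bar x:=ty_1\big(1-\tfrac12d\big).
$$
With $h=t/(4\kappa)$ we have $\bar x\ge2h$ and $t-\bar x\le2td$. By
Lemma~\ref{strong}, (\ref{wbounds}) and $k\ge c\kappa t^2$,
$$
 w'(x)\ge\tfrac12k^2h\,w(\bar x-2h)\ge ct^5m\,\e^{-2ktd}
 \qquad\text{for }\bar x-h\le x\le\bar x .
$$
By (\ref{decay}), the range $y<y_1$ contributes at most
$Cm\e^{-\alpha d/2}$ to $w'=\int u_x\e^{-\alpha|y-1|/2}\D y$. This is
negligible for large $\Lambda$, because $kt=o(\kappa)$ and
$\alpha/\kappa\to2$. The Schwarz inequality now gives
$$
 G\ge\int_{\bar x-h}^{\bar x}\int_{y_1}^\infty u_x^2\,\D y\,\D x
 \ge ct^{11}m^2\e^{-4ktd}.
$$
Together with (\ref{step2}) this means $\e^{\kappa d/2}\le CN^{14}$,
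which contradicts (\ref{deep}) for a sufficiently large absolute
$\Lambda$. Cases (i) and (ii) are excluded.


\section{A fixed number of sides} \label{fixed}

In this section the constants may depend on $N$. Outside $P$ we use
the function of Sec.~\ref{trans} with the unmodified $Z$. Inside we
use a simpler construction.

Identify the $i$th half-side with $(x_i,t)\times\{1\}$. Together with
the perpendicular at the midpoint and the bisector at the vertex it
bounds a triangle. This triangle arises from $W\cap\{y<1\}$ by two
operations. One removes or adds a strip of width $|x_i|$ along $x=0$,
and a sector with apex $V$ and opening $|\delta_i|$ along $x=ty$. We
keep $v=u$ on what remains of $W$, and we let $v$ be independent of
$x$ in an added strip and of the polar angle in an added sector.
Adjacent triangles then carry the same values on their common edge,
as long as the strips and sectors do not meet.

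Truncate the strips at $y=y_0$ and the interior sectors at the radius
$\rho_0=(1-y_0)/\cos\vartheta$. As in (\ref{const}), the function
$\int_{y_0}^\infty T\,\D y-\alpha u(x,1)^2$ has the derivative
$-S(x,y_0)$. The identity (\ref{polar}) holds in the interior sectors
too, with a boundary term at $\rho_0$. Each operation therefore
changes the form by a term linear in $x_i$ or $\delta_i$, a gain, and
an error. The linear terms cancel by (\ref{dev}), and the total
change is at most
\begin{equation} \label{rigid}
 -2G_1+\sum_i\Big(\int_0^{(x_i)_+}(x_i-x)|\nabla u(x,y_0)|^2\,\D x
 +\delta_i^2\rho_0^2\sup|\nabla u|^2\Big).
\end{equation}
The supremum is over the arc which ends the $i$th interior sector, if
that sector is removed. The gain $G_1$ is the sum of the integrals of
$u_x^2$ over the removed strips and of $\rho^{-2}u_\phi^2$ over the
removed sectors, both interior and exterior.

Put $\varepsilon=\max_i\max\{|x_i|,|\delta_i|\}$. The following claim
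contains Theorem~\ref{local}.

\begin{proposition} \label{near}
For every $N\ge3$ and $\kappa_0>0$ there is an $\eta>0$ such that, for
$\kappa\ge\kappa_0$, no rival has $\kappa\varepsilon\le\eta$.
\end{proposition}
{\sl Proof:} We let the constants depend on $\kappa_0$ and take
$y_0=0$. By symmetry $\nabla u(0)=0$, and the Hessian at the origin is
$\frac12\kappa^2u(0)I$. By (\ref{harnack}) the third derivatives are
$\OO(\kappa^3u(0))$ for $|z|\le1/(2\lambda)$.

By (\ref{lip}) the pieces tile $P$ outside a disc of radius
$C\varepsilon$. On the boundary of this disc
$v-u(0)=\OO(\kappa^2\varepsilon^2u(0))$, with Lipschitz constant
$\OO(\kappa^2\varepsilon u(0))$. We extend $v$ into the disc with the
same bounds.

Inside both polygons, subtract the constant $\kappa^2u(0)^2$ from the
energy density. This affects only the linear terms above. The new
density is $\OO(\kappa^4\varepsilon^2u(0)^2)$ within the distance
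$C\varepsilon$ of the centre. The disc, the overlaps and gaps of the
pieces in it, and the errors in (\ref{rigid}) thus contribute
$\OO(\kappa^4\varepsilon^4u(0)^2)$. If $\tilde P$ is the regular
polygon, we get
$$
 q_\Gamma[v]\le\kappa^2u(0)^2\big(|P|-|\tilde P|\big)-2G_1
 +C(\kappa\varepsilon)^4u(0)^2 .
$$
The first term is non-positive by the isoperimetric inequality for
$N$-gons. By (\ref{dev}), some $x_i$ or $\delta_i$ is at least
$\varepsilon/2N$, so an interior strip or sector of this size is
removed. Consider its part within the distance $c/\kappa$ of the
origin. There the derivative entering $G_1$ is at least
$c\kappa^2u(0)$ times the distance from the symmetry axis. Hence
$G_1\ge c(\kappa\varepsilon)^3u(0)^2$, and $q_\Gamma[v]<0$ for small
$\kappa\varepsilon>0$. \QED
\vspace{.5em}

It remains to exclude case (iii). Lemma~\ref{turn} and (\ref{ak}) now
give $c\le k/\kappa\le1-c$. Let $k'<k$ be a fixed fraction of $k$,
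sufficiently close to $k$.

\medskip\noindent
\emph{Localization of $u$.} On each side of $\tilde\Gamma$ put
$\varpi=\cosh k'x/\cosh k't$, with $x$ measured from the midpoint.
This function is comparable with $\e^{-k'\xi}$, where $\xi$ is the
distance to $\VV$. The side containing a given point contributes to
$\RR_{\tilde\Gamma}\varpi$ at most
$\frac12\alpha(\kappa^2-k'^2)^{-1/2}\varpi\le(1-c)\varpi$. The other
sides are at distance at least $c\xi$ and contribute at most
$C\e^{-c\kappa\xi}\varpi$. By (\ref{layer}), the maximum of $u/\varpi$
is therefore attained where $\kappa\xi\le C$. With (\ref{harnack})
this gives
\begin{equation} \label{corner}
 u\le Cm\,\e^{-k'\dist(\cdot,\VV)}\qquad\text{on }\tilde\Gamma .
\end{equation}

\medskip\noindent
\emph{The shape of the rival.} Let $f$ be the restriction of $u$ to
the two half-sides at $V$, as a function of arc length. By
(\ref{corner}), $(f,\RR_{\tilde\Gamma}f)=(1-o(1))\|f\|^2$. Along a
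subsequence, $f(s/\kappa)/u(V)$ converges to a positive function,
with an exponential majorant.

Centre $f$ at a vertex of the rival whose half-angle has a limit
$\theta\ge\vartheta$, and dilate by $\kappa$. By Cauchy's arm lemma
\cite[Thm.~5.1]{Su}, straightening the other vertices of a convex
arc does not shorten its chord. The chords of any limit curve are
thus at most those of the broken line with half-angle $\theta$, and
these are at most those for $\vartheta$. On the other hand
$(f,\RR_\Gamma f)\le\|f\|^2$. By Fatou's lemma all these chords must
coincide, so the limit curve is the broken line with half-angle
$\theta=\vartheta$.

Applied to the largest angle, this shows by (\ref{dev}) that all
$\delta_i\to0$. Applied then to every vertex, it shows that
$\kappa a\to\infty$, where $a=\min_ia_i\le t$. Otherwise some limit
curve would turn by at least $4\vartheta$.

\medskip\noindent
\emph{An upper bound for $G_1$.} Take $y_0=1-d$ with $d=0.98\,a/t$.
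Since $\delta_i\to0$, the truncated strips and sectors are disjoint,
and the pieces tile $P$ down to the depth $0.995\,d$. Cut $v$ off
linearly between the depths $0.99\,d$ and $0.99\,d+1/\kappa$.

The cost of the cutoff and the errors in (\ref{rigid}) involve $u$
only at points of $\bar W$ of depth at least $(0.97-o(1))a/t$. As
$\sin\vartheta\le\frac12\sqrt3$, the distance of such a point from
$\VV$ is at least $\max\{1.1a,\,t-x\}$. The form of $u$ restricted to
the region $y>y_0$ of $W$ is non-positive. Hence $q_\Gamma\ge0$,
(\ref{corner}) and (\ref{decay}) give
\begin{equation} \label{upper}
 G_1\le C(\kappa a)^2m^2\e^{-2.2k'a}=o\big(m^2\e^{-2ka}\big).
\end{equation}

\medskip\noindent
\emph{A lower bound for $G_1$.} By Proposition~\ref{near} and
(\ref{dev}), either $t-a\ge c/\kappa$, or $a\to t$ and some
$\delta_i\le-c/\kappa$. In the second case the removed exterior
sector gives $G_1\ge cm^2\kappa^{-3}$ by Lemma~\ref{angle}, contrary
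to (\ref{upper}).

In the first case write $u=u_0+u_1$, where $u_0$ is the contribution
of the upper side to (\ref{layer}). For $0\le x<t$ and $y\ge1$ the
other sides are at distance at least $c\xi$, where $\xi=t-x$. If
$k'/k$ is close enough to one, (\ref{decay}) gives there
$$
 \kappa u_1+|\nabla u_1|\le C\kappa m\,\e^{-(k+c\kappa)\xi}.
$$
The function $w_0(x)=\int_1^\infty u_0\,\e^{-\alpha(y-1)/2}\D y$ is
even. Since $u_0$ is symmetric about $y=1$, it satisfies
$w_0''=k^2w_0-\frac12\alpha u_1(x,1)$. Therefore
$w_0(x)\ge w_0(t)\e^{-k\xi}\ge cm\kappa^{-1}\e^{-k\xi}$. For
$\xi\ge a$ the term with $u_1$ is then negligible, because
$\kappa a\to\infty$, and $w_0''\ge\frac12k^2w_0$.

It follows that $w_0'\ge cm\e^{-ka}$ on an interval of length
$c/\kappa$ ending at $t-a$. The same bound holds there for
$\int_1^\infty u_x\e^{-\alpha(y-1)/2}\D y$. The strip $0<x<t-a$ is
removed from the shortest half-side, so the Schwarz inequality gives
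$G_1\ge cm^2\e^{-2ka}$. This contradicts (\ref{upper}) and completes
the proof of Theorem~\ref{global}. \QED


\section{Extensions and conclusions} \label{concl}

For the circle, the spectral inequality is deduced from an inequality
for chords. For polygons we can argue in the opposite direction,
because the bound on $N$ does not depend on the coupling.

\begin{corollary}
If $N\ge A$, every $N$-gon $\Gamma$ of length $L$ satisfies
$$
 \int_0^L\!\!\int_0^L\ln|\Gamma(s)-\Gamma(s')|\,\D s\,\D s'\le
 \int_0^L\!\!\int_0^L\ln|\tilde\Gamma(s)-\tilde\Gamma(s')|\,\D s\,\D s'.
$$
\end{corollary}
{\sl Proof:} Let $\alpha\to0$, so that $\kappa\to0$. We have
$K_0(\kappa r)=\ln(2/\kappa)-\gamma_{\mathrm E}-\ln r+o(1)$ uniformly for
bounded $r$. First-order perturbation theory gives
$$
 \frac{2\pi}{\alpha}\|\RR_\Gamma\|=
 L\Big(\ln\frac2\kappa-\gamma_{\mathrm E}\Big)
 -\frac1L\iint\ln|\Gamma(s)-\Gamma(s')|\,\D s\,\D s'+o(1),
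$$
and $\|\RR_\Gamma\|\ge\|\RR_{\tilde\Gamma}\|$ by Theorem~\ref{global}.
\QED
\vspace{.5em}

We have not settled the global problem in the bounded range
$N+\alpha L<A$, where we have only Theorem~\ref{local}. We expect the
regular polygon to be the maximizer there as well.
Proposition~\ref{basic} is valid for all $N$ and $\alpha$. For few
sides and moderate coupling, however, the cost of merging vertices is
no longer asymptotically small compared with the gain, and an
explicit comparison of the two would be needed.


\end{document}
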